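\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\tK}{\widetilde K}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The infinite Nielsen kernel of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a Riemann surface of negative Euler characteristic, obtained from a closed surface by removing finitely many points (\emph{punctures}) and a finite, nonzero number of disjoint closed disks (\emph{holes}). In the complete hyperbolic metric of $X$, each hole is a funnel cut off by a closed geodesic. Removing the closed funnels leaves the \emph{Nielsen kernel} $N(X)$, the interior of the convex core.

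The kernel is a Riemann surface of the same type as $X$, and it has a complete hyperbolic metric of its own. So the construction can be repeated. Put $X_0=X$ and $X_{n+1}=N(X_n)$. The set
$$K(X)=\bigcap_{n\ge0}X_n$$
is the \emph{infinite Nielsen kernel} of $X$.

Bers \cite{Bers} studied the operation $N$ and its inverse, the Nielsen extension. He showed that iterating the extension turns all holes into punctures, and he raised the problem of describing the infinite kernel. Earle \cite{Earle} determined $K(X)$ for certain symmetric surfaces, where it is a graph. Cao \cite{Cao} proved that $K(X)$ has no interior points. (Bers's question and these two results are quoted from memory. None of the proofs below depends on them.) To our knowledge, no description of $K(X)$ for a general surface has been given.

We solve Bers's problem for every $X$ as above. Let $\widehat X$ and $\widehat K(X)$ be obtained from $X$ and $K(X)$ by adding the punctures. A \emph{spine} is a finite connected graph in $\widehat X$ whose complement consists of one annulus for each hole. We require that each puncture is a vertex and that all other vertices have valence at least three.

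\begin{theorem}\label{graph}
The set $\widehat K(X)$ is a spine.
\end{theorem}

\begin{theorem}\label{smooth}
The open edges of $\widehat K(X)$ are $C^\infty$ arcs, and they are $C^1$ up to their endpoints. At a vertex of valence $k$, consecutive edges meet at the angle $2\pi/k$.
\end{theorem}

In particular, $\widehat K(X)$ has finite length in any smooth metric on $\widehat X$. Other canonical spines come from quadratic differentials \cite{Strebel} and from cut loci \cite{BE}. As with those, we can say which graphs occur. Let $\cT$ be the reduced Teichm\"uller space of $X$, in which isotopies need not fix the ideal boundary. Call a spine \emph{generic} if the punctures have valence one and all other vertices have valence three.

\begin{theorem}\label{types}
Every isotopy class of spines is realized by $\widehat K(Y)$ for some $Y\in\cT$. The set of $Y$ for which $\widehat K(Y)$ is generic is open and dense in $\cT$.
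\end{theorem}

Empty interior says little about the shape of $K(X)$. A nested sequence of thinner and thinner bands can close down on a continuum which is not even locally connected. Moreover, each step of the iteration solves a new uniformization problem, and the surfaces $X_n$ leave every compact subset of moduli space. The proofs rest on the following description of this degeneration.

\begin{theorem}[Shape of the cores]\label{cores}
There is a finite system of disjoint arcs joining holes of $X$ with the following properties. Realize the arcs as geodesics orthogonal to the boundary of the convex core of $X_n$.
\begin{enumerate}[i)]
\item Their maximal length $\delta_n$ tends to zero, and $\delta_{n+1}\le e^{-c/\delta_n}$ for large $n$, where $c>0$ is universal.
\item Each complementary piece of the core converges geometrically to a regular ideal polygon, or to a regular ideal polygon with one puncture at its center.
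\end{enumerate}
\end{theorem}

The spine is dual to this arc system. Its edges are smooth because the region between two close geodesics has a reflection symmetry, which the next step of the iteration preserves up to an exponentially small error. Its angles are equal because the iteration repels polygons from the regular one, so that an irregular polygon eventually breaks into smaller ones.

Section 2 fixes notation and shows that all closed geodesics become long. Section 3 analyzes one step of the iteration on thin channels and on ideal polygons. Theorems \ref{graph}, \ref{smooth} and \ref{cores} are proved in section 4, and Theorem \ref{types} in section 5.

\section{Some hyperbolic geometry}

Write $X=\DD/\Gamma$. Let $U_n$ and $\tK$ be the preimages of $X_n$ and $K(X)$ in the unit disk $\DD$. Each $U_n$ is a simply connected domain. We denote its hyperbolic density by $\rho_n$, its distance by $\dist_n$ and its balls by $B_n(z,r)$.

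The closure $C_n$ of $U_{n+1}$ in $U_n$ is convex. Its boundary geodesics are called \emph{sides}. They correspond to the maximal cyclic subgroups of $\Gamma$ which represent holes, so they are indexed by a cyclically ordered set independent of $n$. We write $s_n$ for the side of $C_n$ with index $s$. Distinct sides have no common endpoint at infinity. The side $s_n$ is also an analytic boundary arc of $U_{n+1}$, and $s_{n+1}$ is the $\rho_{n+1}$-geodesic joining its ends.

Let $D_s$ be the union, over all $n$, of the closed half-planes of $U_n$ cut off from $U_{n+1}$ by $s_n$. The sets $D_s$ are open, connected and pairwise disjoint. None is relatively compact in $\DD$, and
\begin{equation}\label{complement}
\tK=\DD\setminus\bigcup_sD_s .
\end{equation}
The image of $D_s$ in $X$ consists of funnels attached end to end, and is an annulus. The set $\widehat K(X)$ is a nested intersection of continua, so it is compact and connected.

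We use two consequences of the Schwarz lemma. The domain $U_{n+1}$ lies in a half-plane bounded by $s_n$, and it contains the ball about any of its points which reaches to $\partial C_n$. Hence, for $z\in U_{n+1}$,
\begin{equation}\label{schwarz}
\coth \dist_n(z,s_n)\le\frac{\rho_{n+1}(z)}{\rho_n(z)}\le\coth\frac{\dist_n(z,\partial C_n)}2 .
\end{equation}
Since $\coth d\ge1/d$, the function $\log\dist_n(\cdot,s_n)$ is $1$-Lipschitz for $\rho_{n+1}$.

A half-plane at distance less than $\frac12\log3$ from a point is seen from that point under an angle greater than $2\pi/3$. Therefore
\begin{equation}\label{three}
\text{no ball of radius less than $\tfrac12\log 3$ meets three sides of $C_n$.}
\end{equation}

\begin{prop}[Growth of the systole]\label{systole}
The length $\ell_n$ of the shortest closed geodesic on $X_n$ tends to infinity.
\end{prop}

\begin{proof}
The metrics increase, so $\ell_n\ge\ell_0$. Let $T_n$ be the convex core of $X_n$ minus the cusp neighbourhoods bounded by horocycles of length $1$. A shortest path from a point of $T_n$ to the boundary of the core stays within distance $1$ of $T_n$. Along this path the injectivity radius is therefore bounded below, independently of $n$. The core has area $2\pi|\chi(X)|$. Placing disjoint balls along the path bounds its length by a constant $R$ independent of $n$.

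Consider a closed geodesic of $X_{n+1}$ as a curve in $X_n$. Its $\rho_n$-length is at least $\ell_n$. Either it lies in $T_n$, or it crosses the collar between the horocycles of lengths $1$ and $2$ of some cusp. So its part in $T_n$ has $\rho_n$-length at least $\min(\ell_0,\log2)$. By \eqref{schwarz},
$$\ell_{n+1}\ge\ell_n+(\coth R-1)\min(\ell_0,\log 2).\qedhere$$
\end{proof}

\section{Channels and ideal polygons}

\subsection{Channels}
Fix two indices $s\ne t$ and put
$$d_n=\dist_n(s_n,t_n),\qquad w_n(z)=\dist_n(z,s_n)+\dist_n(z,t_n).$$
We write $d_n(s,t)$ and $w_n(z;s,t)$ when the pair has to be named. Let $R_n$ be the reflection of $(U_n,\rho_n)$ which exchanges $s_n$ and $t_n$. Its fixed geodesic $m_n$ is the \emph{midline}.

\begin{prop}[Channel estimate]\label{channel}
There are universal constants $w_*,c,C>0$ with the following property. Let $z\in U_{n+1}$ and suppose that $w=w_n(z)\le w_*$. Then
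\begin{enumerate}[i)]
\item $w_n\le Cw$ on $C_n\cap B_n(z,1)$, and $d_{n+1}\le e^{-c/w}$.
\end{enumerate}
If in addition $z\in C_{n+1}$, then
\begin{enumerate}[i)]\setcounter{enumi}{1}
\item $w_{n+1}(z)\le e^{-c/w}$ and $\dist_{n+1}(z,m_n\cap U_{n+1})\le e^{-c/w}$;
\item $1/w\le\rho_{n+1}(z)/\rho_n(z)\le C/w$;
\item for $z'\in B_{n+1}(z,2)$ we have $R_nz'\in U_{n+1}$ and
$$\dist_{n+1}(R_nz',R_{n+1}z')\le e^{-c/w}.$$
\end{enumerate}
\end{prop}

\begin{proof}
The constants may change during the proof. In Fermi coordinates $(x,y)$ along $m_n$, the sides $s_n,t_n$ are the curves $y=\pm h(x)$, where
$$\tanh h(x)=\tanh(d_n/2)\cosh x.$$
The midline separates the two sides, so $|y(z)|\le w$. The point $(x(z),0)$ is then within $2w$ of both sides, which means that $\sinh(d_n/2)\cosh x(z)\le\sinh 2w$. It follows that $h(x)\le Cw$ for $|x-x(z)|\le1$. This proves the first part of i). By \eqref{three}, no third side meets
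$$Q=\{|x-x(z)|<1,\ |y|<h(x)\},$$
and hence $Q\subset U_{n+1}$.

Map the quadrilateral $Q$ conformally onto a rectangle $(-L_1,L_2)\times(-\pi/2,\pi/2)$, with $s_n$ on top and $z$ on the imaginary axis. Then $R_n$ becomes complex conjugation.

We claim that $L=\min(L_1,L_2)\ge c/w$. The segments $x=\mathrm{const}$ between $z$ and the right end of $Q$ have length at most $Cw$, so they form a curve family of modulus at least $c/w$. In the rectangle, each of them joins top to bottom and meets $\{\Re\zeta\ge0\}$. It therefore has length at least $\pi$ inside $\{\Re\zeta>-\pi\}$, and the modulus is at most $(L_2+\pi)/\pi$. The same argument applies to $L_1$, and the claim follows.

Next, map $U_{n+1}$ conformally onto the strip $\{|\Im\zeta|<\pi/2\}$, so that $m_{n+1}$ is the real axis and $s_n$ lies in the upper boundary. Now $R_{n+1}$ is complex conjugation. The inclusion $Q\subset U_{n+1}$ becomes a univalent map $F$ from the rectangle to the strip. The harmonic function $\Im(F(\zeta)-\zeta)$ is bounded by $\pi$ and vanishes on the horizontal sides. Hence it is $O(e^{|\Re\zeta|-L})$. Reflecting in these sides, we get the same bound for its gradient when $|\Re\zeta|\le L-1$. After a real translation of the strip,
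\begin{equation}\label{straight}
|F(\zeta)-\zeta|\le Ce^{|\Re\zeta|-L}\qquad\text{for }|\Re\zeta|\le L-1.
\end{equation}

Thus the boundary arcs $s_n,t_n$ contain the intervals $[-L/2,L/2]\pm i\pi/2$. The geodesics joining the ends of these intervals are given by
$$\sin\Im\zeta=\pm\cosh(\Re\zeta)/\cosh(L/2),$$
and $C_{n+1}$ lies between them. So in the range $|\Re\zeta|\le1$, the set $C_{n+1}$ lies in the band $|\Im\zeta|\le Ce^{-L/2}$, and every vertical segment across this band meets both $s_{n+1}$ and $t_{n+1}$. This proves the rest of i) and the first part of ii).

It also shows that if $z\in C_{n+1}$, then $z$ is within $Ce^{-L/2}$ of $F(0)\in m_n$. This completes ii). Statement iv) follows from \eqref{straight}, since $R_n(F(\zeta))=F(\bar\zeta)$.

The lower bound in iii) is \eqref{schwarz}. The point $F(0)$ is $\rho_n$-equidistant from $s_n$ and $t_n$. By the Lipschitz property noted after \eqref{schwarz}, the distances from $z$ to these two sides differ by a factor of at most $2$. Together with \eqref{three} this gives $\dist_n(z,\partial C_n)\ge w/3$. The upper bound now follows from \eqref{schwarz}.
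\end{proof}

We decrease $w_*$ so that
\begin{equation}\label{square}
e^{-c/w}\le w^2/C\le w/2\qquad\text{for }0<w\le w_*.
\end{equation}

\subsection{Comparing Riemann maps}
We treat two kinds of polygons together. A \emph{configuration} $a=(a_1,\dots,a_k)$ consists of distinct, cyclically ordered points of $\partial\DD$.

In the \emph{unpunctured case}, $k\ge3$ and $P(a)$ is the open ideal polygon in $\DD$ with these vertices. We always normalize so that $0\in P(a)$. In the \emph{punctured case}, $k\ge1$ and $P(a)$ is the corresponding polygon for the hyperbolic metric of $\DD\setminus\{0\}$, with $0$ added. Indices are taken modulo $k$. In the punctured case, statements about pairs of sides refer to their lifts to the universal cover.

In both cases $P(a)$ is a \emph{radial domain}: it has the form $\{re^{i\theta}:0\le r<\varrho(\theta)\}$ for a continuous positive \emph{radial function} $\varrho$. A Riemann map $f$ from $\DD$ onto such a domain is \emph{normalized} if $f(0)=0$ and $f'(0)>0$.

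We need two classical facts about normalized Riemann maps; see \cite{Pom1,Pom2}. By Rad\'o's theorem, uniform convergence of the radial functions implies uniform convergence of the maps on $\overline\DD$. By Beurling's estimate, if $f(\DD)$ contains a fixed disk about $0$, then $f^{-1}$ sends curves of diameter $t$ to curves of diameter $O(\sqrt t)$.

\begin{lemma}[Comparison lemma]\label{compare}
Let $a$ range over a compact set of configurations and let $\epsilon$ be small. Let $\Omega\subset\DD$ be a radial domain whose radial function is within $\epsilon$ of that of $P(a)$. Let $a_i'\in\partial\Omega$ satisfy $|a_i'-a_i|\le\epsilon$. Then the normalized Riemann maps $f$ onto $P(a)$ and $g$ onto $\Omega$ satisfy $g-f=O(\epsilon)$ on each compact subset of $\DD$, and
$$|g^{-1}(a_i')-f^{-1}(a_i)|\le C(\log1/\epsilon)^{-1/2}.$$
\end{lemma}

\begin{proof}
For some $\lambda=1-O(\epsilon)$ we have $\lambda P(a)\subset\Omega\subset\lambda^{-1}P(a)$. The self-map $h=g^{-1}\circ(\lambda f)$ of $\DD$ fixes $0$, and $h'(0)\ge\lambda^2$. The function $1-h(\zeta)/\zeta$ has nonnegative real part, so
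$$|h(\zeta)-\zeta|\le\frac{2(1-h'(0))}{1-|\zeta|}\le\frac{C\epsilon}{1-|\zeta|}.$$
This gives the first claim.

The point $(1-t)a_i$ has Euclidean distance at least $ct^2$ from $\partial P(a)$. Integrating along the radius, we see that $z=(1-t)a_i$ has distance $O(1/t)$ from $0$ in the hyperbolic metric of the simply connected domain $P(a)$. Thus $1-|f^{-1}(z)|\ge e^{-C/t}$. With $t=2C/\log(1/\epsilon)$ we obtain
$$|g^{-1}(\lambda z)-f^{-1}(z)|=O(\sqrt\epsilon).$$
The point $z$ is joined to $a_i$ in $P(a)$ by a segment of length $t$. Since $\epsilon$ is much smaller than $t^2$, we can move inside $\Omega$ from $\lambda z$ to $\lambda(1-t)a_i'$ and then radially to $a_i'$. This curve has diameter $O(t)$. Beurling's estimate, applied to both curves, gives the second claim.
\end{proof}

\subsection{The kernel map on polygons}
Let $\cM$ be the space of configurations of $k$ points modulo conformal automorphisms of $\DD$, or modulo rotations in the punctured case. Doubling the disk identifies $\cM$ with the symmetric locus in the Teichm\"uller space of a punctured sphere. Let $d_\cM$ be the Teichm\"uller metric. It is a proper Finsler metric, and $\cM$ is diffeomorphic to a Euclidean space.

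Define $H:\cM\to\cM$ by sending $[a]$ to the conformal type of the polygon $P(a)$. In the notation of Lemma \ref{compare},
$$H[a]=[f^{-1}(a_1),\dots,f^{-1}(a_k)].$$
By symmetry, $H$ fixes the regular configuration $x_*=[\omega,\omega^2,\dots,\omega^k]$, where $\omega=e^{2\pi\sqrt{-1}/k}$.

The map $H$ has an inverse $E$. Given $y\in\cM$, let $S_y$ be the sphere punctured at the points of $y$, and also at $0$ and $\infty$ in the punctured case. In the hyperbolic metric of $S_y$ the unit disk is an ideal polygon, and $E(y)$ is its configuration of vertices.

The next proof is the contraction argument for Thurston's pull-back map \cite{DH}.

\begin{prop}[Contraction]\label{contraction}
For each bounded set $B\subset\cM$ there is $\kappa<1$ such that $d_\cM(Ey,Ey')\le\kappa\, d_\cM(y,y')$ for all $y,y'\in B$.
\end{prop}

\begin{proof}
We may assume that $\cM$ is not a point. The cotangent space at $y$ consists of the integrable holomorphic quadratic differentials on the (punctured) disk which are real along the circle away from the marked points. It is finite dimensional. Each unit tangent vector is represented by $\bar q/|q|$ for such a differential $q$, which extends to $S_y$ by reflection.

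Repeated reflection of the polygon $P(E(y))$ gives a covering $p$ of $S_y$ by $\DD$, or by $\DD\setminus\{0\}$. It has infinite degree. Symmetric quasiconformal deformations of $S_y$ lift under $p$, and the lifts carry vertices to vertices. By the Ahlfors--Bers theorem on dependence on parameters, $E$ is $C^1$, and its derivative sends $\bar q/|q|$ to the class of $\overline{p^*q}/|p^*q|$.

This vector has norm at most $1$. If the norm were $1$, there would be a nonzero integrable differential $q'$ with $q'/p^*q\ge0$. This meromorphic ratio would be constant, which is impossible because $p^*q$ has infinite $L^1$-norm. So $\|DE\|<1$ everywhere, and uniformly so on compact sets. Integrate along geodesics.
\end{proof}

\section{The structure theorems}

\subsection{Notation and outline of the proof}
Let $\cA=\cA(X)$ be the set of pairs $\{s,t\}$ such that $d_n(s,t)<w_*$ for some $n$. Apply Proposition \ref{channel} at a point of the common perpendicular. From that level on we get
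\begin{equation}\label{tower}
d_{n+1}(s,t)\le e^{-c/d_n(s,t)}\le d_n(s,t)/2.
\end{equation}
A $\Gamma$-orbit of pairs is the same as a homotopy class of essential arcs joining holes of $X$.

Call $z\in\tK$ \emph{thin}, with \emph{label} $\{s,t\}$, if $w_n(z;s,t)<w_*$ for some $n$. Then $w_n(z;s,t)\to0$ by Proposition \ref{channel}, so the label is unique by \eqref{three}. It belongs to $\cA$. The thin points form an open subset of $\tK$, on which the label is locally constant.

We first show that $\cA$ cuts the surface into polygons (section \ref{sec:arcs}), and that these become regular (section \ref{sec:faces}). This proves Theorem \ref{cores}. We then show that $\tK$ is a smooth curve near each thin point (section \ref{sec:edges}). Each polygon contributes exactly one further point, and we find the directions in which the curves approach it (section \ref{sec:vertices}). A separation argument then assembles the graph.

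\subsection{Short arcs}\label{sec:arcs}

\begin{lemma}[The short arcs fill]\label{fill}
The set $\cA/\Gamma$ is a finite system of disjoint simple arcs. It cuts the surface into disks and once-punctured disks. Every sequence of levels has a subsequence along which the corresponding pieces of the convex core converge to ideal polygons, each with at most one puncture.
\end{lemma}

\begin{proof}
Let $Z_n$ be the double of the convex core of $X_n$. It is a hyperbolic surface of finite area. A pair in $\cA$ gives a closed geodesic on $Z_n$ of length $2d_n\to0$. By the collar lemma \cite{Buser}, sufficiently short primitive geodesics are simple and disjoint. This proves the first claim.

Conversely, consider a sufficiently short primitive closed geodesic on $Z_n$, with $n$ large. By Proposition \ref{systole} it does not lie in one half of $Z_n$. So it meets its mirror image, and must equal it. It is therefore the double of an orthogonal arc shorter than $w_*$, and comes from $\cA$.

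Thus a fixed multicurve is pinched on $Z_n$, while the lengths of all other primitive geodesics are bounded below. By the Deligne--Mumford compactness theorem in its hyperbolic form \cite{Hummel}, the complementary components converge, along a subsequence, to surfaces of finite area with cusps in place of the pinched curves. The reflections converge as well.

Each piece of the core therefore converges to a surface of finite area with geodesic boundary, in which the arcs have become ideal vertices. By Proposition \ref{systole}, its fundamental group contains no hyperbolic element. So the group is trivial or parabolic cyclic, and the lemma follows.
\end{proof}

Together with \eqref{tower}, this proves Theorem \ref{cores} i). Call a sequence $\epsilon_n\ge0$ \emph{negligible} if $\epsilon_n=O(\delta_{n-j})$ for some fixed $j$. By \eqref{square} and \eqref{tower}, a negligible sequence is summable, and the sequences
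$$\sum_{m\ge n}\epsilon_m,\qquad\sqrt{\epsilon_n},\qquad(\log1/\epsilon_n)^{-1/2}$$
are again negligible.

\subsection{Faces}\label{sec:faces}
Consider any system of disjoint, pairwise non-isotopic essential arcs which cuts $X$ into disks and once-punctured disks. A \emph{face} is a complementary component of its lift to $\DD$. Fix a face, with stabilizer $\Gamma'$, and let $s^1,\dots,s^k$ be its sides modulo $\Gamma'$, in cyclic order.

Let $V_n=U_n/\Gamma'$, with the puncture added if $\Gamma'\ne1$. This is a conformal disk. A \emph{chart} is a conformal map $\psi:\DD\to V_n$ which sends $0$ to the puncture if there is one. In a chart, the side $s^i_n$ cuts off a positively oriented arc $(a_i,b_i)$ of $\partial\DD$. We call $x_n=[a_1,\dots,a_k]\in\cM$ the \emph{shape} of the face at level $n$.

\begin{lemma}[One step]\label{step}
Suppose that $x_n$ lies in a compact set $B\subset\cM$ and that $d_n(s^i,s^{i+1})\le\delta$ for all $i$, with $\delta$ small. Then
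$$d_\cM(x_{n+1},Hx_n)\le C_B(\log1/\delta)^{-1/2}.$$
\end{lemma}

\begin{proof}
Choose the chart so that $a$ lies in a compact set of configurations. The cross-ratio formula
$$\frac{|b_i-a_{i+1}|\,|a_i-b_{i+1}|}{|a_i-b_i|\,|a_{i+1}-b_{i+1}|}=\sinh^2\frac{d_n(s^i,s^{i+1})}2$$
shows that the gaps $(b_i,a_{i+1})$ have length $O(\delta^2)$. In the punctured case we apply the formula in the upper half-plane.

The domain $\Omega=\psi^{-1}(V_{n+1})$ is bounded by the sides $s^i_n$ and by further sides lying over the gaps. It is a radial domain. Moving the endpoints of a side by $\epsilon$ changes its radial function by $O(\sqrt\epsilon)$. Hence the radial function of $\Omega$ is within $O(\delta)$ of that of $P(a)$.

If $g$ is a Riemann map onto $\Omega$, then $x_{n+1}=[g^{-1}(a_1),\dots,g^{-1}(a_k)]$. Now apply Lemma \ref{compare}.
\end{proof}

For the rest of section 4, the faces are those of $\cA$. Let $P_*$ be the regular polygon with vertices $\omega^i$, and let $\varphi:\DD\to P_*$ be the normalized Riemann map. By symmetry, $\varphi$ fixes each $\omega^i$, preserves the rays $[0,\omega^i)$, and has positive derivative on them.

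\begin{prop}[Faces become regular]\label{regular}
The sequence $d_\cM(x_n,x_*)$ is negligible. There are charts $\psi_n$ in which the two endpoints of $s^i_n$ converge to $\omega^i$ and $\omega^{i+1}$, and for which the maps $\varphi_n=\psi_n^{-1}\circ\psi_{n+1}$ converge to $\varphi$ uniformly on $\overline\DD$. On each compact subset of $\DD$, the error $\sup|\varphi_n-\varphi|$ is negligible.
\end{prop}

\begin{proof}
By Lemma \ref{fill}, the shapes $x_n$ stay in a compact set. By Lemma \ref{step}, the sequence $\eta_n=d_\cM(x_{n+1},Hx_n)$ is negligible. Since $x_n=E(Hx_n)$, Proposition \ref{contraction} gives
$$d_\cM(x_n,x_*)\le\kappa\bigl(d_\cM(x_{n+1},x_*)+\eta_n\bigr).$$
Iterating this and using boundedness, we obtain $d_\cM(x_n,x_*)\le\sum_{m\ge n}\eta_m$.

Choose $\psi_n$ so that the initial endpoints $a_{n,i}$ are negligibly close to $\omega^i$. Let $g_n$ be the normalized Riemann map onto $\Omega_n=\psi_n^{-1}(V_{n+1})$. The radial function of $\Omega_n$ is negligibly close to that of $P_*$. By Lemma \ref{compare}, $g_n-\varphi$ is negligible on compact sets, and so is $g_n^{-1}(a_{n,i})-\omega^i$. By Rad\'o's theorem, $g_n\to\varphi$ uniformly on $\overline\DD$.

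Finally, $g_n^{-1}\circ\varphi_n$ is an automorphism of $\DD$ which sends $a_{n+1,i}$ to $g_n^{-1}(a_{n,i})$. Either $k\ge3$, or this automorphism is a rotation. In both cases it is negligibly close to the identity.
\end{proof}

This completes the proof of Theorem \ref{cores}.

\subsection{Edges}\label{sec:edges}

\begin{prop}[Smoothness at thin points]\label{edges}
Near a thin point $z_0$ with label $\{s,t\}$, the set $\tK$ is a $C^\infty$ arc with $D_s$ on one side and $D_t$ on the other. If $w_N(z_0)<w_*$, then its tangent line at $z_0$ makes an angle at most $Cw_N(z_0)$ with the direction of $m_N$. Here $C$ is universal, and the direction is carried to $z_0$ by $\rho_N$-parallel transport along the perpendicular.
\end{prop}

\begin{proof}
We first bound the derivatives of the midlines, and then compare $\tK$ with a midline at every scale.

\smallskip
\textbf{The midlines.} The function $S_n=\overline{R_n}$ is holomorphic on $U_n$. On $m_n$ we have $S_n(z)=\bar z$, and hence $S_n'=\bar\tau^2$, where $\tau$ is the Euclidean unit tangent. So bounds on the derivatives of $S_n$ give bounds on the arclength derivatives of $\tau$.

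Let $z\in\tK$ satisfy $w_N(z)<w_*$. For $n\ge N$ write $w_n=w_n(z)$ and $r_n=1/\rho_n(z)$. By Proposition \ref{channel} ii), iii) and \eqref{square}, the numbers $u_n=w_n/C$ satisfy $u_{n+1}\le u_n^2$ and $u_nr_n\le r_{n+1}\le w_nr_n$. Thus $r_n\to0$, and
\begin{equation}\label{scales}
r_{n+1}\ge r_N\,u_N\cdots u_n\ge r_Nu_n^2 .
\end{equation}

By Koebe's distortion theorem, $\rho_n$ is comparable to $1/r_n$ on $B_n(z,3)$. Proposition \ref{channel} iv) and Cauchy's estimates give
$$|S_{n+1}^{(j)}-S_n^{(j)}|\le C_j\,r_{n+1}^{1-j}e^{-c/w_n}\qquad\text{on }B_{n+1}(z,1).$$
By \eqref{scales} the right hand side is summable in $n$, and the balls are nested. Therefore $S_n^{(j)}$ is bounded on $B_n(z,1)$ by a constant which depends only on $j$ and on a lower bound for $r_N$. For $j=1$ we also see that $S_n'(z)$ converges, and that
\begin{equation}\label{direction}
|S_n'(z)-S_N'(z)|\le Cw_N
\end{equation}
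with a universal constant.

\smallskip
\textbf{Approximation at every scale.} Increase $N$ and restrict to $z\in\tK$ in a small neighbourhood of $z_0$, so that $w_N(z)$ is very small. After rotating the coordinate, all the numbers $S_n'(z)$ are very close to $1$.

Fix a universal $\sigma>0$ such that $B_n(z,1)$ contains the Euclidean disk of radius $10\sigma r_n$ about $z$. Given a small $r>0$, choose $n\ge N$ with $\sigma r_{n+1}<r\le\sigma r_n$. Let $z'\in\tK$ with $|z'-z|\le r$. Apply Proposition \ref{channel} i) at $z$ and ii) at $z'$. The Euclidean distance from $z'$ to $m_n$ is at most $e^{-c/(Cw_n)}$. By \eqref{scales}, this is $O(r^j)$ for every $j$.

The relevant part of $m_n$ is a single segment of Euclidean length $O(r)$. By the first step, it is a graph of slope at most $1/10$ with uniformly bounded derivatives. Taylor's theorem now gives the following, uniformly in $z$ and $r$.
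\begin{itemize}
\item[$(*)$] For each $j\ge2$, the set $\tK\cap\{|z'-z|\le r\}$ lies within vertical distance $O(r^j)$ of the graph of a polynomial of degree less than $j$. For $j=2$ this graph can be taken to be a tangent line of that segment.
\end{itemize}

\smallskip
\textbf{Conclusion.} Take $j=2$ and $r=|z-z'|$. Then all chords of $\tK$ near $z_0$ have slope at most $1/2$.

For large $n$, the two points at Euclidean distance $\sigma r_n$ directly above and below $z_0$ lie on opposite sides of $m_n$, at a $\rho_n$-distance from it which is bounded below. The channel has width $O(w_n)$ there. So one of these points lies in $D_s$ and the other in $D_t$. These sets are open, so by \eqref{complement} all nearby vertical segments meet $\tK$. In a narrow rectangle about $z_0$, the set $\tK$ is therefore the graph of a Lipschitz function $G$, and it separates $D_s$ from $D_t$.

By $(*)$, the $j$-th differences of $G$ with step $h$ are $O(h^j)$. So the $j$-th distributional derivative of $G$ is locally bounded for every $j$, and $G$ is $C^\infty$. Again by $(*)$, the unit tangent $\tau$ at $z_0$ satisfies $\bar\tau^2=\lim S_n'(z_0)$. The bound on the angle follows from \eqref{direction}, used with the original $N$, and from Koebe's theorem, since $\dist_N(z_0,m_N)\le w_N(z_0)$.
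\end{proof}

\subsection{Vertices}\label{sec:vertices}
Fix a face and the charts of Proposition \ref{regular}. Identify $V_0$ with a plane disk and write $\DD_b=\{|\zeta|<b\}$.

\begin{lemma}[Limit of the charts]\label{charts}
There are a point $v\in\bigcap_nV_n$ and an angle $\theta$ with the following properties.
\begin{enumerate}[i)]
\item For each $0<b<1$, the sets $\psi_n(\overline\DD_b)$ are eventually nested neighbourhoods of $v$, and they shrink to $v$.
\item $\arg\psi_n'\to\theta$ uniformly on compact subsets of the rays $[0,\omega^i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schwarz lemma, $\varphi(\overline\DD_b)\subset\DD_b$. For large $n$, all the maps $\varphi_n$ therefore send $\overline\DD_b$ into one smaller disk. They contract the hyperbolic metric of $\DD_b$ by a uniform factor. This proves i), and the limit point clearly does not depend on $b$.

Let $\zeta\in\overline\DD_b$ lie on a ray. For $j\le n$ put $\zeta_j=\psi_j^{-1}\psi_n(\zeta)$, so that $\zeta_j=\varphi_j(\zeta_{j+1})$. The maps $\varphi_j$ do not increase hyperbolic distance in $\DD$. Hence the distance from $\zeta_j$ to $\varphi^{n-j}(\zeta)$ is bounded by the tail sum of a negligible sequence, uniformly in $n$ and $\zeta$. Since $\varphi'>0$ on the ray, $\arg\varphi_j'(\zeta_{j+1})$ is negligible in $j$, again uniformly. Now
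$$\arg\psi_n'(\zeta)=\arg\psi_0'(\zeta_0)+\sum_{j<n}\arg\varphi_j'(\zeta_{j+1}).$$
For fixed $j$ we have $\zeta_j\to\psi_j^{-1}(v)$ as $n\to\infty$. Dominated convergence proves ii).
\end{proof}

We call $v$ the \emph{vertex} of the face. For a punctured face it is the puncture.

\begin{prop}[Structure at a vertex]\label{vertices}\
\begin{enumerate}[i)]
\item Every point of $\tK$ which is not thin is the vertex of an unpunctured face.
\item All points $z\ne v$ of $\bigcap_nV_n$ near a vertex $v$ are thin, with one of the labels $\{s^{i-1},s^i\}$. As $z\to v$ with this label, the tangent line at $z$ tends to the line of direction $\theta+2\pi i/k$.
\item For each $i$ and $\epsilon>0$, there are points $z$ with this label, arbitrarily near $v$, for which $\arg(z-v)$ is within $\epsilon$ of $\theta+2\pi i/k$.
\end{enumerate}
\end{prop}

\begin{proof}
i) In each spike of $P_*$, fix a geodesic crosscut much shorter than $w_*$. At a large level $n$, take nearby crosscuts joining $s^{i-1}_n$ to $s^i_n$. The piece of $C_n$ belonging to the face then consists of a central part and $k$ convex quadrilaterals. Each quadrilateral lies between a crosscut and a common perpendicular. The function $w_n(\cdot\,;s^{i-1},s^i)$ is convex, so it is less than $w_*$ on the $i$-th quadrilateral. The central part lies in $\psi_n(\overline\DD_b)$ for a fixed $b<1$.

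A point which is not thin thus lies in the central part of some face at every large level. There are finitely many faces modulo $\Gamma$. By Lemma \ref{charts} i), the images of their central parts in $\widehat X$ shrink to the images of their vertices. This proves i).

ii) Let $\epsilon>0$ be small. Choose $b<1$ so that the points of $\overline P_*$ with $b\le|\zeta|<1$ lie in the spikes, where the width is less than $\epsilon$. The maps $\varphi_n$ converge uniformly on $\overline\DD$ to $\varphi$, which fixes the points $\omega^i$. So there is $b'\in(b,1)$ such that $\varphi_n$ sends $\Omega_{n+1}\setminus\overline\DD_{b'}$ outside $\overline\DD_b$ for all large $n$.

Let $N$ be large, and let $z\ne v$ be a point of $\bigcap_n V_n$ in $\psi_N(\DD_b)$. By Lemma \ref{charts} i), there is a first $n>N$ for which $\zeta=\psi_n^{-1}(z)$ satisfies $|\zeta|>b$. Then $|\zeta|\le b'$.

On the compact annulus $b\le|\zeta|\le b'$, the sides converge to those of $P_*$ and the midlines converge to the rays. Hence $w_n(z;s^{i-1},s^i)<2\epsilon$ for some $i$, and $\zeta$ has hyperbolic distance $O(\epsilon)$ from the ray to $\omega^i$. By Proposition \ref{edges}, the tangent line at $\zeta$ in the chart is within $O(\epsilon)$ of the direction $2\pi i/k$. By Lemma \ref{charts} ii) and Koebe's theorem, $\arg\psi_n'(\zeta)=\theta+O(\epsilon)$. The implied constants are universal once $N$ is large enough. This proves ii).

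iii) At a large level $n$, a crosscut of length less than $2\epsilon$ near $b\omega^i$ joins $D_{s^{i-1}}$ to $D_{s^i}$. By \eqref{complement} it contains a point $z_n$ of the kernel. This point has the required label, and $z_n\to v$.

We have $\psi_n^{-1}(v)\to0$. Integrating $\psi_n'$ along the ray and using Koebe's theorem, we get $\arg(\psi_n(b\omega^i)-v)\to\theta+2\pi i/k$. By Koebe's theorem again, replacing $\psi_n(b\omega^i)$ by $z_n$ changes this argument by $O(\epsilon)$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorems \ref{graph} and \ref{smooth}]
For $\{s,t\}\in\cA$ let $e_{st}$ be the set of thin points with this label. By Propositions \ref{edges} and \ref{vertices}, it is a nonempty smooth one-dimensional submanifold of $\DD$. We claim that it is a single open arc.

Let $z\ne z'$ lie in $e_{st}$. Join short transversals at $z$ and $z'$ by arcs in $D_s$ and in $D_t$. This gives a Jordan curve $J$ which meets $\tK$ only at $z$ and $z'$. Any other $D_u$ is connected, disjoint from $J$ and not relatively compact. So it misses the inside of $J$.

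By Proposition \ref{vertices} iii), each unpunctured vertex lies in the closure of at least three of the sets $D_u$. Hence no vertex lies inside $J$. The part of $\tK$ on and inside $J$ is thus a compact one-manifold with boundary $\{z,z'\}$, and it contains an arc joining these points. The label is constant along this arc. So $e_{st}$ is connected. It is not a circle, since a circle would enclose $D_s$ or $D_t$.

The group $\Gamma$ acts freely on $\cA$ with finitely many orbits. So the compact set $\widehat K(X)$ consists of finitely many vertices and finitely many open arcs. Each arc is properly embedded in the complement of the vertices. The accumulation set of each of its ends is connected and consists of vertices, so it is a single vertex. Thus $\widehat K(X)$ is a finite graph.

Consider the vertex $v$ of a face with $k$ sides. Near $v$ the map $V_0\to\widehat X$ is a conformal embedding. By Proposition \ref{vertices}, exactly $k$ arcs in $V_0$ accumulate at $v$. None of them has both ends at $v$, since such a loop would enclose the image of some $D_u$. So $v$ has valence $k$, and $k\ge3$ unless $v$ is a puncture. We saw in section 2 that the graph is connected and that its complement consists of one annulus for each hole. It is therefore a spine, namely the one dual to $\cA/\Gamma$.

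The open edges are smooth by Proposition \ref{edges}. By Proposition \ref{vertices} ii), their tangent lines converge at $v$, so they are $C^1$ up to $v$. By iii), they leave $v$ in the directions $\theta+2\pi i/k$ for $i=1,\dots,k$.
\end{proof}

\section{Combinatorial types of kernels}

Isotopy classes of spines correspond, by duality, to the arc systems considered at the start of section \ref{sec:faces}. Generic spines correspond to maximal arc systems. We therefore have to study $\cA(Y)$ as a function of $Y\in\cT$.

The map $N:\cT\to\cT$ is continuous, since nearby surfaces have almost isometric convex cores. Its inverse is the Nielsen extension \cite{Bers}: the surface $N^{-1}(Y)$ is the cover of the double of $Y$ which corresponds to $\pi_1(Y)$. Quasiconformal maps can be doubled and lifted, so $N^{-1}$ does not increase Teichm\"uller distance.

A \emph{diagonal} of a face or polygon is a pair of non-adjacent sides. A family of ideal $k$-gons is bounded in $\cM$ if and only if the lengths of their diagonals are bounded below. Indeed, a configuration degenerates exactly when a cluster of consecutive vertices collapses (after normalizing three vertices, in the unpunctured case). The two sides adjacent to such a cluster approach each other.

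\begin{prop}[Realization]
Let $\cA_0$ be the lift of the arc system dual to a spine. Then $\cA(Y)=\cA_0$ for some $Y\in\cT$.
\end{prop}

\begin{proof}
In this proof, $\cM$ denotes the product of the shape spaces of the faces modulo $\Gamma$, with the maximum metric. The maps $H$ and $E$ act on each factor. Identify $\cM$ smoothly with a Euclidean space. Let $B$ be the closed Teichm\"uller ball of radius $1$ about $x_*$. It is homeomorphic to a closed Euclidean ball.

Fix a small $\delta<w_*$ and let $x\in B$. For each face, use $x$ to place the initial endpoints $a_i$ of the sides. Choose $b_i$ near $a_{i+1}$ so that consecutive sides have distance exactly $\delta$. The cross-ratio formula and the implicit function theorem allow us to do this continuously in $x$. Cut along the common perpendiculars, glue the pieces according to $\cA_0$, and attach funnels. We obtain a continuous family of surfaces $Y(x)\in\cT$.

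Let $x_n(x)$ be the tuple of shapes of $Y(x)$ at level $n$. It is continuous in $x$, and $x_0(x)=x$. By \eqref{tower}, the arcs of $\cA_0$ have length at most $\delta$ at all levels. On the closed set where $x_n(x)\in B$, put
$$\eta_n(x)=x_{n+1}(x)-H(x_n(x)).$$
By Lemma \ref{step}, $|\eta_n|$ has a bound which is independent of $n$ and tends to zero with $\delta$. Extend $\eta_n$ continuously to $B$ with the same bound. If $\delta$ is small, Proposition \ref{contraction} shows that all the maps $T^x_n(y)=E(y-\eta_n(x))$ send $B$ into itself.

By Brouwer's theorem, for each $n$ there is $x\in B$ with
$$x=T^x_0\circ\dots\circ T^x_{n-1}(x_*).$$
Induction on $j$ shows that $x_j(x)=T^x_j\circ\dots\circ T^x_{n-1}(x_*)\in B$ for all $j\le n$. Passing to a limit point as $n\to\infty$, we find $x$ with $x_j(x)\in B$ for every $j$.

The system $\cA(Y(x))$ contains $\cA_0$ and consists of disjoint arcs. Any further arc would be a diagonal of a face with length tending to zero. This is impossible, because the shapes stay in $B$.
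\end{proof}

\begin{prop}[Genericity]
The set of $Y\in\cT$ for which $\cA(Y)$ is maximal is open and dense.
\end{prop}

\begin{proof}
The condition $d_n(s,t)<w_*$ is open. Hence $\cA(Y)\supset\cA(X)$ for all $Y$ near $X$. This proves openness.

Suppose that some nonempty open set contains no surface with a maximal arc system. Choose $X$ in it with the largest number of arcs. Then $\cA(Y)=\cA(X)$ on a Teichm\"uller ball of some radius $r$ about $X$. Since $N^{-1}$ does not increase distances and $\cA(N(Y))=\cA(Y)$, the same holds on the ball of radius $r$ about every $X_n$.

Some face of $\cA(X)$ is neither a triangle nor a punctured monogon, so its shape space $\cM$ has positive dimension. Fix a closed disk in $P_*\setminus\{0\}$. A nonzero holomorphic quadratic differential does not vanish identically on this disk. So there is a small Beltrami coefficient $\mu$, supported on the disk, which moves $x_*$ to a point $x'\ne x_*$.

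For large $n$, the chart $\psi_n$ maps this disk into the piece of the core which belongs to the face. We can therefore transplant $\mu$ to $X_n$. If $\mu$ is small enough, the resulting surface $Y_n$ is within distance $r$ of $X_n$, so that $\cA(Y_n)=\cA(X)$.

Lift the coefficient to $V_n$ and read it in the chart $\psi_n$. The other lifts of its support lie beyond the short arcs, and they leave every compact subset of $\DD$. So the lifted coefficients converge pointwise to $\mu$, and the normalized quasiconformal solutions converge uniformly on $\overline\DD$. Thus the shape of the face on $Y_n$ tends to $x'$, and the lengths of its arcs tend to zero. By Lemma \ref{step} and \eqref{tower}, its shape on $N^j(Y_n)$ tends to $H^j(x')$ for each fixed $j$.

The orbit $H^j(x')$ is unbounded. Otherwise Proposition \ref{contraction} would give $d_\cM(x',x_*)\le C\kappa^j$ for all $j$. So for some $j$, the polygon of shape $H^j(x')$ has a diagonal shorter than $w_*$. For large $n$ this diagonal belongs to $\cA(Y_n)$. It does not belong to $\cA(X)$, which is a contradiction.
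\end{proof}

These two propositions prove Theorem \ref{types}.

\end{document}
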